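\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Problem}{$K$-\textsc{Trading Prophet Problem}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\title{Trading Prophets: How to Trade Multiple Stocks under Frictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{trading prophet} problem, an online trader buys and sells at random prices and competes against a prophet who knows the future. \citet{RCV25} determined the optimal competitive ratio for multiple stocks when prices are i.i.d.\ and any portfolio can be sold and bought back at no cost.

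We remove both assumptions. The trader holds a portfolio of $k$ divisible stocks in a convex body $K\subset\R^k$. At each step, her payoff is an arbitrary random concave function of her trade, drawn independently across time. This covers bid--ask spreads, price impact, and stocks that can be traded only in bundles. We prove that a trader who starts at the centroid of $K$ earns at least $\frac{1}{(e+1)(k+1)}$ times the prophet's profit, whatever the horizon. This is optimal up to the factor $e+1$.

We then determine the optimal ratio for every individual $K$ and every initial portfolio, up to factors polylogarithmic in $k$ and the horizon. It is the reciprocal of a \emph{vector balancing constant} from discrepancy theory. For a matroid, or any downward-closed family, the best initial portfolio gives the ratio $\min_S \sqrt{\rk(S)}/|S|$ up to such factors. For ellipsoids the ratio is $\Theta(1/\sqrt{k})$, and no convex body does better.

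Finally, when adversarially chosen payoff functions arrive in random order, we achieve the optimal order $1/k$ with no prior information about them.
\end{abstract}

\section{Introduction}

Imagine a dealer named Mira who keeps an inventory of $k$ assets. Today a supplier offers her a basket of three of them, and she may take any fraction of the basket. Tomorrow a client may ask for a different basket. On some days an exchange is open, but it charges a spread, and large orders move its prices. Mira therefore cannot undo her trades at will, and an unlucky purchase may occupy her inventory indefinitely. A \emph{prophet}, who sees all future offers, can assemble long chains of purchases and sales that are profitable only if every link is completed. What fraction of the prophet's profit can Mira earn?

This is a question about \emph{prophet inequalities}~\citep{KS78}. \citet{CCD23} first posed it for a single stock that is bought and sold at a common i.i.d.\ price, and proved that the answer is $1/2$. \citet{RCV25} allowed multiple stocks under a matroid constraint. They obtained the tight ratio $1/(1+d)$, where $d=\max_S|S|/\rk(S)$ is the density of the matroid. \citet{Sch26} extended this to all downward-closed families, with the fractional covering number in place of $d$, and also treated unknown distributions and exchangeable prices. These multi-stock results rest on the fact that the trader can sell everything and buy it back at no cost, which splits the problem into one-step problems. Any friction destroys this reduction.

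Frictions are well understood for one stock. For independent, non-identical prices no guarantee is possible from an empty inventory~\citep{CCD23}, but one initial unit gives the ratio $1/3$~\citep{ABLV26}. The latter paper also handles transaction costs for i.i.d.\ prices. \citet{AGWZ26a,AGWZ26b} allow distinct buying and selling prices, and obtain $1/3$ for one unit and a ratio tending to $1$ for a large initial inventory. For bundles, \citet{ABLV25} give logarithmic guarantees against an adversary. These require a large inventory, depend on the range of the values, and compare against an optimum that pays $1+\eps$ times the true purchase prices. To our knowledge, no general prophet inequality for profit was known for stocks that are bought and sold in bundles.

\subsection*{Our Contributions.}

We study the \Problem{}, in which the feasible portfolios form a convex body $K\subset\R^k$. At each of $n$ steps, a concave function $f_t$ with $f_t(0)=0$ is drawn independently from a known distribution, which may depend on $t$. The trader sees $f_t$, moves from $x_{t-1}$ to some $x_t\in K$, and receives $f_t(x_t-x_{t-1})$. Payoffs can be negative, and the value $-\infty$ marks an unavailable trade. The trader and the prophet start from the same portfolio $x_0$. We write $\rho_n(K,x_0)$ for the optimal competitive ratio.

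\paragraph{A prophet inequality for all convex markets.}
It is not clear in advance that $\rho_n$ stays bounded away from zero as $n$ grows, even for two stocks. Our first result bounds it in terms of the dimension alone.

\begin{theorem}\label{thm:dim}
For every convex body $K\subset\R^k$ with centroid $x_0$, and every $n$,
\[\rho_n(K,x_0)\ge\frac{1}{(e+1)(k+1)}.\]
If $K$ is a simplex, then $\inf_n\rho_n(K,x)\le\frac1{k+1}$ for every initial portfolio $x$.
\end{theorem}

The simplex bound already holds for frictionless i.i.d.\ prices. Thus arbitrary concave frictions and non-identical distributions together worsen the worst case by only a constant factor. In the language of stochastic programming, the theorem says that the wait-and-see value~\citep{Mad60} of any multistage program of this form is $O(k)$ times its online value, for any number of stages.

\paragraph{The optimal ratio of every constraint.}
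Next we ask which property of the constraint plays the role of density. Translate $K$ so that $x_0=0$. The \emph{vector balancing constant} $\beta(K)$ is the least $b$ such that any finitely many vectors in $\conv(K\cup-K)$ can be given signs that put their sum in $b\,(K\cap-K)$.

\begin{theorem}\label{thm:char}
There are absolute constants $c,C>0$ such that, for every convex body $K\subset\R^k$ with $0$ in its interior and every $n\ge2k$,
\[\frac{c}{\beta(K)\log^{5/2}(2k)\sqrt{\log n}}\le\rho_n(K,0)\le\frac{C\log(2k)}{\beta(K)}.\]
If $0$ lies on the boundary of $K$, then $\rho_n(K,0)=0$.
\end{theorem}

\paragraph{Matroids and downward-closed families.}
For combinatorial constraints the answer is explicit, and differs from density by a square root.

\begin{theorem}\label{thm:down}
Let $K$ be the polytope of a downward-closed family on $[k]$ that contains all singletons, and let
\[D=\max_{\emptyset\ne S\subseteq[k]}\frac{|S|}{\sqrt{\rk(S)}}.\]
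Let $n\ge2k$. Every $x_0\in K$ has $\rho_n(K,x_0)\le128/D$, and some $x_0\in K$ has $\rho_n(K,x_0)\ge c/(D\log^2(2k)\sqrt{\log n})$.
\end{theorem}

For example, $D=k/\sqrt\ell$ if the trader may hold $\ell$ of the $k$ stocks. For matchings in a $\Delta$-regular bipartite graph with $N$ vertices on each side, $D=\Delta\sqrt N$.

\paragraph{Ellipsoids.}
A limit on the variance of the portfolio makes $K$ an ellipsoid. Here we lose no logarithms, and we find that this is the most favorable constraint of all.

\begin{theorem}\label{thm:ball}
If $K\subset\R^k$ is an ellipsoid with center $x_0$, then $\rho_n(K,x_0)\ge\frac{1}{8\sqrt{k+1}}$ for every $n$. For every convex body $K\subset\R^k$, every $x_0\in K$, and every $n\ge2k$, we have $\rho_n(K,x_0)\le64/\sqrt k$.
\end{theorem}

\paragraph{Random order without a prior.}
In random order, the trader needs no distributional information.

\begin{theorem}\label{thm:random}
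Suppose that $n$ arbitrary payoff functions arrive in uniformly random order and that $x_0$ is the centroid of $K$. There is an algorithm that knows only $K$ and $n$ and is $\frac{1}{14(k+1)}$-competitive. If $K$ is a simplex and $n\ge2$, no algorithm has a ratio above $\frac{n}{(n-1)(k+1)}$.
\end{theorem}

By conditioning, the guarantee extends to unknown i.i.d.\ distributions and to all exchangeable sequences. In particular, for divisible goods and this initial inventory, random order removes the need for the price augmentation of \citet{ABLV25}.

\paragraph{Insights and techniques.}
\begin{itemize}
\item The trader copies a simulated prophet, and every purchase and sale must be copied to \emph{exactly} the same extent in expectation. We associate with each position of the prophet a measure dominated by one fixed distribution $\nu$, and copy a trade by moving mass between two such measures. The mass that arrives in one step replaces the mass that leaves in the next. For one stock, exact copying through a prescribed inventory distribution is due to \citet{AGWZ26b}. Resampling the prophet is standard~\citep{EFGT22}, and \citet{SV26} study the related task of confining a symmetric random walk to a convex body.
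\item We use three choices of measures. The first consists of shrunken copies of $K$, as in the analysis of universal portfolios by \citet{BK99}. The other two are borrowed from differential privacy: shifted Gaussians~\citep{NTZ13} and hemispheres~\citep{DJW18}.
\item A cube inside a suitable linear image of the polar of $K$ yields a hard instance. We find a large cube by a volume version of the Sauer--Shelah lemma, following the cell-counting idea of \citet{RV06}. Results of \citet{DNTT18} show that this volume bound nearly matches the Gaussian algorithm.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} sets up the model and the geometric background. Sections~\ref{sec:hard} and~\ref{sec:alg} prove the hardness results and the algorithmic results for independent payoffs. Section~\ref{sec:random} treats random order.

\section{Preliminaries}\label{sec:prelims}

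We write $[n]=\{1,\dots,n\}$, $|\cdot|$ for the Euclidean norm, and $B$ for the Euclidean unit ball. Logarithms are natural. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Convex bodies}

A \emph{convex body} is a compact convex set with nonempty interior. The \emph{polar} of $K$ is $K^\circ=\{y:\langle y,x\rangle\le1\text{ for all }x\in K\}$. The \emph{polytope} of a downward-closed family is the convex hull of the indicator vectors $\mathbf 1_I$ of its members, which we call \emph{feasible}. The \emph{rank} $\rk(S)$ is the largest size of a feasible subset of $S$.

\begin{definition}
Let $0$ be an interior point of $K$. Put $K^{\cup}=\conv(K\cup-K)$ and $K^{\cap}=K\cap-K$, and let $\|\cdot\|$ be the norm with unit ball $K^\cap$. With $G$ a standard Gaussian vector in $\R^k$, define
\begin{align*}
\lambda(K)&=\inf\{\E\|AG\| : A\in\R^{k\times k},\ K^\cup\subseteq AB\},\\
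\mathrm{vlb}(K)&=\sup\ \vol_m\Big(\Big\{a\in\R^m:\sum_ia_iv_i\in K^\cap\Big\}\Big)^{-1/m}.
\end{align*}
The supremum is over $m\in[k]$ and linearly independent $v_1,\dots,v_m\in K^\cup$.
\end{definition}

The following are the two main theorems of \citet{DNTT18}, applied to the pair of symmetric bodies $(K^\cup,K^\cap)$. We use them only for Theorem~\ref{thm:char}.

\begin{fact}\label{fact:dntt}
$\beta(K)\le C\log(2k)\,\mathrm{vlb}(K)$ and $\lambda(K)\le C\log^{5/2}(2k)\,\beta(K)$.
\end{fact}

\begin{fact}\label{fact:classical}
Let $P$ and $L=-L$ be convex bodies in $\R^m$.
\begin{enumerate}
\item[(a)] $\vol(P-P)\le4^m\vol(P)$ \textup{\citep{RS57}}.
\item[(b)] $\vol(L)\vol(L^\circ)\ge(c/m)^m$ \textup{\citep{BM87}}.
\item[(c)] After an invertible linear map, $L\subseteq B$ and some random vector $v\in L$ has $\E[vv^\top]=I/m$ \textup{\citep{John48}}.
\end{enumerate}
\end{fact}

\begin{observation}\label{obs:det}
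If the columns of an $m\times m$ matrix $V$ are independent copies of $v$, then expanding the determinant gives $\E[(\det V)^2]=m!\,\det\E[vv^\top]$.
\end{observation}

\subsection{Trading Prophets}

\paragraph{\Problem{}.}
A \emph{market} is an upper semicontinuous concave function $f:\R^k\to[-\infty,\infty)$ with $f(0)=0$. An instance consists of $K$, a point $x_0\in K$, and independent random markets $f_1,\dots,f_n$ with $\E[\max_{K-K}f_t]<\infty$. A \emph{path} is a sequence $h=(h_0,\dots,h_n)$ of points of $K$, and its \emph{profit} is $\sum_tf_t(h_t-h_{t-1})$. The prophet follows a measurably selected path $H$ of maximum profit with $H_0=x_0$. Its expected profit is denoted by $\OPT$. Each of the prophet's payoffs is integrable, because their sum is nonnegative and each has an integrable upper bound. An online algorithm chooses $x_t$ using only $f_1,\dots,f_t$, the distributions, and private randomness.

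\begin{definition}
An algorithm is \textbf{$\alpha$-competitive} if its expected profit is at least $\alpha\cdot\OPT$ on every instance. We let $\rho_n(K,x_0)$ be the supremum of the achievable $\alpha$.
\end{definition}

Frictionless prices $X^t$ correspond to $f_t(u)=-\langle X^t,u\rangle$. Ask prices $a$ and bid prices $b\le a$ correspond to $f(u)=-\sum_i\max\{a_iu_i,b_iu_i\}$, from which any convex impact cost vanishing at $0$ can be subtracted. An offer of a bundle $v$ at price $p$ is the market with $f(sv)=-ps$ for $s\in[0,1]$ and $f=-\infty$ elsewhere. Every market satisfies
\begin{equation}\label{eq:scale}
f(su)\ge s f(u)\qquad\text{whenever } s\in[0,1]\text{ and }f(u)>-\infty.
\end{equation}

We make two comments on the model. First, replacing every $f_t(u)$ by $f_t(u)+\langle p,u\rangle$ adds $\langle p,x_n-x_0\rangle$ to the profit. So our guarantees also hold if both players pay for the initial portfolio, and are credited for the final one, at fixed book prices $p$. Second, divisibility is essential. Let $K=[0,1]^k$ and $f_1\equiv0$, and let the second step pay $1$ for a uniformly random all-or-nothing trade in $\{-1,1\}^k$. The prophet earns $1$, and an online trader earns at most $2^{-k}$.

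\paragraph{Random initial portfolios.}
A \emph{relaxed} algorithm may use its private randomness to choose an initial portfolio $y_0\in K$, subject to $\E[y_0]=x_0$.

\begin{lemma}[Averaging]\label{lem:avg}
For every relaxed algorithm there is an online algorithm that starts at $x_0$, uses the same information, and has at least the same expected profit.
\end{lemma}
\begin{proof}
Fix the markets, and let $x_t$ be the average of the relaxed algorithm's portfolio $y_t$ over its private randomness. Then $x_t\in K$, and $x_t$ depends only on $f_1,\dots,f_t$. By Jensen's inequality, $f_t(x_t-x_{t-1})$ is at least the average of $f_t(y_t-y_{t-1})$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

\subsection{The simplex.}

The following version of the rare-event instance of \citet{RCV25} gives the hardness claims of Theorems~\ref{thm:dim} and~\ref{thm:random}. It applies to random order because an i.i.d.\ sequence is a mixture of randomly ordered lists.

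\begin{proposition}\label{prop:simplex}
If $K$ is a simplex and $n\ge2$, then for every $x_0$ no algorithm has a ratio above $\frac{n}{(n-1)(k+1)}$, even for i.i.d.\ linear markets.
\end{proposition}
\begin{proof}
Let $b_0,\dots,b_k$ be the barycentric coordinates of $K$. For each $i$, with probability $p$, the market pays $b_i(x)-b_i(x')$ for a move from $x$ to $x'$. Otherwise it is identically zero. An online algorithm earns at most $p\sum_ib_i(x_{t-1})=p$ in expectation at step $t$. If exactly one market is nonzero and it is not the first, the prophet earns $1$ by visiting the right vertex in advance. Hence $\OPT\ge(n-1)(k+1)p\,(1-(k+1)p)^{n-1}$. Let $p\to0$.
\end{proof}

\subsection{Arbitrary convex bodies.}

Assume $x_0=0$. For a matrix $V$ with columns $v_1,\dots,v_m$, consider the set
\[V^\top K^\circ=\{(\langle y,v_i\rangle)_{i\in[m]}:y\in K^\circ\}.\]
It lists the values of the bundles $v_i$ under all prices at which no feasible portfolio is worth more than $1$.

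\begin{lemma}\label{lem:cube}
If $v_1,\dots,v_m\in K$ and $V^\top K^\circ$ contains a cube $q+[0,\tau]^m$ with $\tau>0$, then $\rho_n(K,0)\le4/(m\tau)$ for all $n\ge2m$.
\end{lemma}
\begin{proof}
Let $p_i=-q_i-\tau/2$, and let $\xi_1,\dots,\xi_m$ be independent fair bits. At step $2i-1$ the trader may buy up to one unit of $v_i$ at unit price $p_i$. At step $2i$, if $\xi_i=1$, she may sell up to one unit of $v_i$ at unit price $p_i+\tau/2$. No other trade is ever available. The prophet can buy and resell $v_i$ whenever $\xi_i=1$, so $\OPT\ge m\tau/4$.

Suppose an online algorithm buys $s_i$ units and sells $s_i'$ units of $v_i$. Define $Z_i=p_i+(2\xi_i-1)\tau/2$. Since $s_i$ is independent of $\xi_i$, we have $\E[p_is_i]=\E[Z_is_i]$. Since $s_i'=0$ unless $\xi_i=1$, the revenue from the sale is $Z_is_i'$. The expected profit is therefore $\E[-\sum_iZ_i(s_i-s_i')]$.

Now $-Z_i=q_i+\tau(1-\xi_i)$, so in every outcome $-Z=V^\top y$ for some $y\in K^\circ$. Thus
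\[-\sum_iZ_i(s_i-s_i')=\Big\langle y,\sum_i(s_i-s_i')v_i\Big\rangle=\langle y,x_n\rangle\le1.\qedhere\]
\end{proof}

To find cubes we use volume. For $P\subset\R^m$ and $S\subseteq[m]$, let $P_S$ be the projection of $P$ onto the coordinates in $S$. Call $S$ \emph{$\tau$-shattered} if $P_S$ contains a translate of $[0,\tau]^S$. The $0$-dimensional volume of a point is $1$.

\begin{lemma}\label{lem:sauer}
For every compact convex $P\subset\R^m$ and every $\tau>0$,
\[\vol_m(P)\le\sum_{S\ \tau\text{-shattered}}\tau^{m-|S|}\vol_{|S|}(P_S).\]
\end{lemma}
\begin{proof}
Given a compact convex set $Q$ and a coordinate $i$, let $Q'=Q\cap(Q-\tau e_i)$, and let $Q''$ be the projection of $Q$ that deletes coordinate $i$. A chord of $Q$ of length $l$ in direction $e_i$ leaves a chord of length $\max\{l-\tau,0\}$ in $Q'$. Hence $\vol(Q)\le\vol(Q')+\tau\vol(Q'')$, where each volume is taken in its own ambient space.

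Apply this to the coordinates $1,\dots,m$ in turn, starting from $P$. We obtain $\vol_m(P)\le\sum_S\tau^{m-|S|}\vol_{|S|}(Q^S)$, where $Q^S$ results from intersecting at the coordinates in $S$ and projecting at the others. By induction on the operations, $Q^S+[0,\tau]^S\subseteq P_S$. So $Q^S\subseteq P_S$, and $Q^S$ is empty unless $S$ is $\tau$-shattered.
\end{proof}

When $0$ is an interior point of $K$, define
\[\omega(K)=\max\big\{m\cdot\vol_m(V^\top K^\circ)^{1/m}:\ m\in[k],\ v_1,\dots,v_m\in K^\cup\big\}.\]
The maximum exists by compactness, and is invariant under invertible linear maps of $K$.

\begin{lemma}\label{lem:omega}
For $n\ge2k$, we have $\rho_n(K,0)\le64/\omega(K)$.
\end{lemma}
\begin{proof}
By Fubini's theorem, $\vol_m(V^\top K^\circ)$ is the integral over $z\in\R^{m-1}$ of the length of the range of $\langle\cdot,v_m\rangle$ on $\{y\in K^\circ:\langle y,v_i\rangle=z_i\text{ for }i<m\}$. It is therefore an even convex function of $v_m$, and likewise of every other column. So the maximum $\omega=\omega(K)$ is attained with all columns in $K$.

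Fix such a maximizer, and put $P=V^\top K^\circ$ and $\tau=\omega/(4m)$. Then $\vol_m(P)=(4\tau)^m$. By maximality, $\vol_{|S|}(P_S)\le(4\tau m/|S|)^{|S|}$ for every nonempty $S$. Lemma~\ref{lem:sauer} gives
\[4^m\le\sum_{S\ \tau\text{-shattered}}(4m/|S|)^{|S|},\]
where the empty set contributes $1$. The function $j\mapsto(4m/j)^j$ is increasing on $(0,m]$ and equals $2^m$ at $j=m/4$. The sum has at most $2^m$ terms, so some $\tau$-shattered set has $|S|\ge m/4$. Apply Lemma~\ref{lem:cube} to the columns in $S$, noting that $|S|\tau\ge\omega/16$.
\end{proof}

\begin{theorem}[Hardness in Theorems~\ref{thm:char} and~\ref{thm:ball}, restated]\label{thm:hard}
Let $n\ge2k$. If $0$ is a boundary point of $K$, then $\rho_n(K,0)=0$. If it is an interior point, then $\rho_n(K,0)\le\min\{C\log(2k)/\beta(K),\,64/\sqrt k\}$.
\end{theorem}
\begin{proof}
In the boundary case, there are $y$ and $v\in K$ such that $\langle y,\cdot\rangle\le0$ on $K$ and $\langle y,v\rangle<0$. All positive multiples of $y$ lie in $K^\circ$, so Lemma~\ref{lem:cube} applies with $m=1$ and every $\tau$.

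In the interior case, take linearly independent $v_1,\dots,v_m\in K^\cup$. Let $P=V^\top K^\circ$ and $L=\{a:Va\in K^\cap\}$. Since $0\in P$,
\[L^\circ=V^\top(K^\cap)^\circ=\conv(P\cup-P)\subseteq P-P.\]
Parts (a) and (b) of Fact~\ref{fact:classical} give $m\vol(P)^{1/m}\ge c\vol(L)^{-1/m}$. Thus $\omega(K)\ge c\,\mathrm{vlb}(K)$, and Fact~\ref{fact:dntt} gives $\omega(K)\ge c\beta(K)/\log(2k)$.

Next, put $K^\cup$ in the position of Fact~\ref{fact:classical}(c). By Observation~\ref{obs:det}, some $v_1,\dots,v_k\in K^\cup$ have $(\det V)^2\ge k!/k^k\ge e^{-k}$. Also, $K^\circ\supseteq B$ contains a cube of side $2/\sqrt k$. Hence $\omega(K)\ge k\cdot e^{-1/2}\cdot2/\sqrt k\ge\sqrt k$. Both bounds now follow from Lemma~\ref{lem:omega}.
\end{proof}

\subsection{Downward-closed families.}

\begin{theorem}[Hardness in Theorem~\ref{thm:down}, restated]
For the polytope $K$ of a downward-closed family containing all singletons, every $x\in K$ and $n\ge2k$ satisfy $\rho_n(K,x)\le128/D$.
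\end{theorem}
\begin{proof}
By Theorem~\ref{thm:hard}, we may assume that $x$ is an interior point. Fix a set $S$ of size $m\ge1$ and rank $r$, and put $\Pi=\prod_{i\in S}x_i$. Since $\sum_{i\in S}x_i\le r$, the AM--GM inequality gives $m!\,\Pi\le r^m$.

Draw a feasible set $I$ with $\E[\mathbf 1_I]=x$. Split $I\cap S$ into $I^+$ and $I^-$ by independent fair coins, and put $v=(\mathbf 1_{I^+}-\mathbf 1_{I^-})/2$. Then $v\in(K-x)^\cup$, the vector $v$ is supported on $S$, and $\E[vv^\top]$ is diagonal on $S$ with entries $x_i/4$. By Observation~\ref{obs:det}, some $m$ outcomes of $v$ have determinant at least $2^{-m}\sqrt{m!\,\Pi}$ in absolute value on $\R^S$.

The polar $(K-x)^\circ$ contains $0$ and the points $-e_i/x_i$ for $i\in S$. These span a simplex of volume $1/(m!\,\Pi)$ in $\R^S$. Therefore
\[\omega(K-x)\ge\frac m2\,(m!\,\Pi)^{-1/(2m)}\ge\frac{m}{2\sqrt r}.\]
Maximize over $S$ and apply Lemma~\ref{lem:omega}.
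\end{proof}

\section{Algorithmic Results}\label{sec:alg}

We again assume $x_0=0$. All the guarantees in this section come from one reduction to a geometric problem in which no prices appear.

\begin{definition}\label{def:scheme}
An \textbf{$(\alpha,\theta)$-scheme} consists of a probability measure $\nu$ on $K$ and, for every path $h$ with $h_0=0$, measures $\mu_0^h,\dots,\mu_n^h$ on $K$ and $\pi_1^h,\dots,\pi_n^h$ on $K\times[0,1]$. These depend measurably on $h$ and satisfy the following.
\begin{itemize}
\item Each $\mu_t^h$ has mass $\theta$ and satisfies $\mu_t^h\le\nu$. Both $\nu$ and $\mu_0^h$ have barycenter $0$.
\item The images of $\pi_t^h$ under $(y,s)\mapsto y$ and $(y,s)\mapsto y+s(h_t-h_{t-1})$ are $\mu_{t-1}^h$ and $\mu_t^h$, respectively.
\item $\int s\,d\pi_t^h=\alpha$ for every $t$.
\end{itemize}
\end{definition}

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{The distributions of $f_1,\dots,f_n$, and an $(\alpha,\theta)$-scheme.}
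With probability $\frac1{1+\theta}$, start \emph{active} with $y\sim\nu$. Otherwise start \emph{resting} with $y\sim\E[\mu_0^H]/\theta$.\;
\For{$t=1$ \KwTo $n$}{
Observe $f_t$, and draw fresh samples of the other $n-1$ markets.\;
$h\gets$ the prophet's path on the resulting sequence.\;
\eIf{resting}{Become active, without trading.\;}{
With probability $\frac{d\mu_{t-1}^h}{d\nu}(y)$: draw $s$ from $\pi_t^h$ conditioned on $y$, move to $y+s(h_t-h_{t-1})$, and become resting.\;}
}
\caption{Relaxed algorithm for the \Problem{}.}\label{alg:main}
\end{algorithm}

\begin{proposition}\label{prop:scheme}
If an $(\alpha,\theta)$-scheme exists, then $\rho_n(K,0)\ge\alpha/(1+\theta)$.
\end{proposition}
\begin{proof}
Algorithm~\ref{alg:main} starts with mean $0$, so by Lemma~\ref{lem:avg} it suffices to bound its profit. Let $\bar\mu_t=\E[\mu_t^H]$. We claim that after step $t$,
\begin{equation}\label{eq:inv}
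\Pr[y\in\cdot\,,\ \text{active}]=\frac{\nu}{1+\theta},\qquad
\Pr[y\in\cdot\,,\ \text{resting}]=\frac{\bar\mu_t}{1+\theta}.
\end{equation}
This holds for $t=0$. Assume that it holds for $t-1$. The pair $(f_t,h)$ generated at step $t$ has the law of $(f_t,H)$, and it is independent of the state after step $t-1$. Conditioned on this pair, the measure describing $(y,s)$ on the event that a trade occurs is therefore $\pi_t^h/(1+\theta)$.

Average over $(f_t,h)$. The active measure loses $\bar\mu_{t-1}/(1+\theta)$ through trades, and gains the same measure from the previously resting state. The new resting measure is $\bar\mu_t/(1+\theta)$. This proves \eqref{eq:inv}, and in particular $y$ stays in $K$.

By \eqref{eq:scale}, the expected payoff at step $t$ is
\[\frac{1}{1+\theta}\,\E\int f_t\big(s(H_t-H_{t-1})\big)\,d\pi_t^H\ \ge\ \frac{\alpha}{1+\theta}\,\E[f_t(H_t-H_{t-1})].\]
This holds whatever the signs of the payoffs. Summing over $t$ completes the proof.
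\end{proof}

\subsection{Arbitrary convex bodies.}

\begin{theorem}[Guarantee in Theorem~\ref{thm:dim}, restated]
If $K$ has centroid $0$, then $\rho_n(K,0)\ge\frac1{(e+1)(k+1)}$.
\end{theorem}
\begin{proof}
Let $\nu$ be uniform on $K$, and put
\begin{equation}\label{eq:homothet}
\eps=\frac1{k+1},\qquad K(x)=(1-\eps)K+\eps x,\qquad\theta=(1-\eps)^k\ge\frac1e.
\end{equation}
For $x\in K$, convexity gives $K(x)\subseteq K$, and so $\nu(K(x))=\theta$. Let $\mu_t^h$ be the restriction of $\nu$ to $K(h_t)$. Then $\mu_0^h$ has barycenter $0$. Translation by $\eps(h_t-h_{t-1})$ carries $\mu_{t-1}^h$ to $\mu_t^h$, so taking $s\equiv\eps$ gives an $(\eps\theta,\theta)$-scheme. Finally, $\eps\theta/(1+\theta)\ge\eps/(e+1)$.
\end{proof}

With this scheme the trading rule is simple. An active trader copies the fraction $\frac{1}{k+1}$ of the simulated trade exactly when her portfolio lies in $K(h_{t-1})$. To adapt to the shape of $K$, we turn to Gaussian measures.

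\begin{lemma}\label{lem:gauss}
If $0$ is an interior point of $K$, then $\rho_n(K,0)\ge\dfrac{1}{68\,\lambda(K)\sqrt{2\log(8n)}}$.
\end{lemma}
\begin{proof}
Take any $A$ with $K^\cup\subseteq AB$, and change coordinates so that $A=I$. It suffices to prove the bound with $\lambda=\E\|G\|$ in place of $\lambda(K)$. For a unit vector $u$, Jensen's inequality gives $\lambda\ge\E\|\langle G,u\rangle u\|=\sqrt{2/\pi}\,\|u\|$. Hence $\|x\|\le2\lambda$ for all $x\in K$. Since $K^\cap\subseteq B$, we also get $\lambda\ge1/2$. Put
\[\sigma=\frac1{4\lambda},\qquad\eta=\frac1{\sqrt{2\log(8n)}}\le\frac12,\qquad\eps=\sigma\eta\le1.\]
Let $\gamma$ be the density of $\sigma G$, and let $\nu$ be the law of $\sigma G$ conditioned to lie in $K^\cap$. The density of $\nu$ is at least $\gamma$ on $K^\cap$.

For a path $h$, define the symmetric set
\[\Omega_h=\{\sigma g:\ \|g\|\le2\lambda\text{ and }|\langle g,h_t\rangle|\le1/\eta\text{ for all }t\in[n]\}.\]
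Markov's inequality and the Gaussian tail bound give $\Pr[\sigma G\in\Omega_h]\ge\frac12-2ne^{-1/(2\eta^2)}=\frac14$. Let $w_h$ be $\gamma\mathbf 1_{\Omega_h}$, rescaled to have mass $1/16$. Then $w_h\le\gamma/4$. For $z=\sigma g\in\Omega_h$ and every $t$, we have $\|z+\eps h_t\|\le\frac12+\frac\eta2\le1$ and
\[\gamma(z+\eps h_t)=\gamma(z)\exp\big(-\eta\langle g,h_t\rangle-\eta^2|h_t|^2/2\big)\ge e^{-9/8}\gamma(z)\ge w_h(z).\]
So the measure $\mu_t^h$ with density $w_h(\cdot-\eps h_t)$ is at most $\nu$. Both $\nu$ and $\mu_0^h$ are symmetric. Taking $s\equiv\eps$ gives an $(\eps/16,1/16)$-scheme, and Proposition~\ref{prop:scheme} gives the ratio $\eps/17$.
\end{proof}

Lemma~\ref{lem:gauss} and the second inequality of Fact~\ref{fact:dntt} give the guarantee in Theorem~\ref{thm:char}. Together with Theorem~\ref{thm:hard}, this completes its proof.

\subsection{Downward-closed families.}

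\begin{theorem}[Guarantee in Theorem~\ref{thm:down}, restated]
For the polytope $K$ of a downward-closed family containing all singletons, some $x_0\in K$ has $\rho_n(K,x_0)\ge c/(D\log^2(2k)\sqrt{\log n})$ for all $n\ge2$.
\end{theorem}
\begin{proof}
Cover the stocks greedily. Let $S_1=[k]$, let $I_j$ be a largest feasible subset of $S_j$, and let $S_{j+1}=S_j\setminus I_j$, until no stock remains. Write $r_j=|I_j|=\rk(S_j)$ and $\Lambda=\sum_{l=1}^k1/l$. Then $\sum_jr_j/|S_j|\le\Lambda$, so the vector
\[z=\sum_j\frac{r_j}{\Lambda|S_j|}\,\mathbf 1_{I_j}\]
lies in $K$. For $i\in I_j$, the definition of $D$ gives $z_i^{-2}\le\Lambda^2D^2/r_j$.

List the elements of a feasible set $I$ in nonincreasing order of the index of the set $I_j$ containing them. If the $l$-th element lies in $I_j$, then the first $l$ all lie in $S_j$, and so $r_j\ge l$. Hence $\sum_{i\in I}z_i^{-2}\le R^2$, where $R=D\Lambda^{3/2}$. By convexity, $K\subseteq R\operatorname{diag}(z)B$.

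Take $x_0=z/2$ and $A=2R\operatorname{diag}(z)$. Then $(K-x_0)^\cup\subseteq AB$. By downward closure, $(K-x_0)^\cap$ contains the box $\prod_i[-z_i/2,z_i/2]$. Thus
\[\lambda(K-x_0)\le4R\cdot\E\max_i|G_i|\le4R\sqrt{2\log(2k)},\]
and Lemma~\ref{lem:gauss} applies.
\end{proof}

\subsection{Ellipsoids.}

For ellipsoids we avoid the union bound over time by letting the copied fraction $s$ depend on the portfolio.

\begin{theorem}[Guarantee in Theorem~\ref{thm:ball}, restated]
If $K$ is an ellipsoid centered at $0$, then $\rho_n(K,0)\ge\frac1{8\sqrt{k+1}}$.
\end{theorem}
\begin{proof}
We may assume $K=B$. Let $Z$ be uniform on the unit sphere of $\R^{k+1}$, let $Y$ consist of its first $k$ coordinates, and let $\nu$ be the law of $Y$. For $x\in B$, define
\[\hat x=\Big(\frac x2,\ \sqrt{1-|x|^2/4}\Big),\qquad\mu_x=\Pr[Y\in\cdot\,,\ \langle Z,\hat x\rangle>0].\]
The map $x\mapsto\hat x$ is $(1/\sqrt3)$-Lipschitz on $B$. The measure $\mu_x$ has mass $1/2$ and is at most $\nu$. By rotational symmetry,
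\begin{equation}\label{eq:mean}
\int y\,d\mu_x=\frac{\kappa x}{2},\qquad\text{where }\kappa=\E\max\{Z_1,0\}\ge\frac1{\sqrt{2\pi(k+1)}}.
\end{equation}
The inequality holds because a standard Gaussian vector in $\R^{k+1}$ is $Z$ times an independent radius of mean at most $\sqrt{k+1}$.

Fix distinct $a,b\in B$ and let $u=b-a$. We describe two measure-preserving maps from the hemisphere around $\hat a$ to the hemisphere around $\hat b$. Both change $Y$ by a multiple of $u$.

The first map fixes the points common to both hemispheres, and reflects the others in the hyperplane orthogonal to $\hat b-\hat a$. A reflected point has $\langle Z,\hat b-\hat a\rangle<0$. So this map adds a \emph{nonnegative} multiple of $u$ to $Y$.

For the second map, let $E$ be the plane spanned by $(u,0)$ and $e_{k+1}$. It contains $\hat b-\hat a$. So $\hat a$ and $\hat b$ have the same projection onto $E^\perp$, and their projections onto $E$ have a common length, which is at least $\sqrt3/2$. The rotation of $E$ that takes $\hat a$ to $\hat b$ thus moves every unit vector by \emph{at most} $\frac2{\sqrt3}|\hat b-\hat a|\le|u|$.

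It follows that $\mu_a$ and $\mu_b$ have the same projection onto $u^\perp$. On each line in direction $u$, let $Q_a$ and $Q_b$ be the quantile functions of their conditional laws. For almost every line, the first map shows that $Q_b\ge Q_a$, and the second shows that $Q_b\le Q_a+|u|$. Coupling equal quantiles therefore carries $\mu_a$ to $\mu_b$ by moves $y\mapsto y+su$ with $s\in[0,1]$. By \eqref{eq:mean}, the integral of $s$ is $\kappa/2$. When $a=b$, we get the same integral by taking $s\equiv\kappa$.

Hence $\mu_t^h=\mu_{h_t}$ defines a $(\kappa/2,1/2)$-scheme. Proposition~\ref{prop:scheme} gives the ratio $\kappa/3\ge1/(8\sqrt{k+1})$.
\end{proof}

\section{Prior-free Random Order Trading Prophet Problem}\label{sec:random}

An adversary now fixes $n$ markets, which arrive in uniformly random order. The trader knows only $K$ and $n$, and starts at the centroid $0$. We use $\nu$, $\eps$, $K(x)$ and $\theta$ as in \eqref{eq:homothet}.

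A \emph{free} path may start anywhere in $K$. Let $W_t$ be the expected profit of the best free path through the first $t$ arrivals, so that $W_n\ge\OPT$.

\begin{observation}\label{obs:half}
If $t\ge n/2$, then $W_t\ge W_n/2$.
\end{observation}
\begin{proof}
Cutting a path after step $t$ shows that $W_n\le W_t+W_{n-t}$. Extending a path without trading shows that $W_{n-t}\le W_t$.
\end{proof}

As in \citet{KRTV13}, the trader solves the offline problem on the arrivals so far and acts on the part of the solution that concerns the current one. The trades along a simulated path preserve $\nu$, except at the two ends of the path. We supply the first trade from a reserve of \emph{sleeping} mass, and we \emph{retire} the mass that makes the last trade. Let
\[T=\{\lceil n/2\rceil,\dots,n\},\qquad L=\sum_{t\in T}\frac1t\ge\log2,\qquad a=\frac1{1+L}.\]

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{The body $K$ and the horizon $n$.}
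Draw $y\sim\nu$. Independently, start \emph{active} with probability $a$, and \emph{asleep until $t$} with probability $a/t$ for each $t\in T$. Do not trade before step $\lceil n/2\rceil$.\;
\For{each step $t\in T$ at which the trader is active or asleep until $t$}{
Reorder the $t$ markets seen so far uniformly at random. If asleep, condition on the current market being first.\;
$j\gets$ the position of the current market in this order.\;
$(h_0,\dots,h_t)\gets$ the best free path for the reordered list, with a fixed tie-breaking rule.\;
\uIf{$y\in K(h_{j-1})$, and the trader is asleep or $j\ge2$}{
Move to $y+\eps(h_j-h_{j-1})$. Become active if $j<t$, and retired if $j=t$.\;}
\ElseIf{the trader is asleep}{Become retired.\;}
}
\caption{Relaxed algorithm for random order.}\label{alg:random}
\end{algorithm}

\begin{lemma}\label{lem:random}
Condition on the unordered set of the first $t$ arrivals. After step $t$ of Algorithm~\ref{alg:random},
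\[\Pr[y\in\cdot\,,\ \textup{active}]=a\nu,\qquad\Pr[y\in\cdot\,,\ \textup{asleep until }t']=\frac a{t'}\,\nu\quad(t'\in T,\ t'>t).\]
Moreover, the unconditional expected payoff at a step $t\in T$ is at least $a\eps\theta\,W_t/t$.
\end{lemma}
\begin{proof}
The second identity is immediate, and so is the first for $t<\lceil n/2\rceil$. Let $t\in T$, and condition on the set $S$ of the first $t$ arrivals, giving equal markets distinct labels. The current arrival $i$ is uniform in $S$. Given $i$, the earlier arrivals are a uniformly random ordering of $S\setminus\{i\}$. By induction, the active measure before step $t$ is therefore $a\nu$, whatever $i$ is.

Fix an ordering of $S$, with best free path $h$. An active trader draws this ordering together with a given position $j$ with probability $1/(t\cdot t!)$. A trader asleep until $t$ draws it with probability $1/t!$, and has $j=1$. So for \emph{every} $j\in[t]$, the mass that trades with this ordering and position is
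\[\frac{a}{t\cdot t!}\,\nu|_{K(h_{j-1})},\qquad\text{and it is carried to}\qquad\frac{a}{t\cdot t!}\,\nu|_{K(h_j)}.\]
The active measure loses the terms on the left for $j=2,\dots,t$, and gains the terms on the right for $j=1,\dots,t-1$. These two sums are equal, which completes the induction.

Each term has mass $a\theta/(t\cdot t!)$. By \eqref{eq:scale}, this ordering contributes at least $a\eps\theta/(t\cdot t!)$ times the profit of $h$ to the expected payoff. Summing over the orderings and averaging over $S$ gives $a\eps\theta\,W_t/t$.
\end{proof}

\begin{theorem}[Guarantee in Theorem~\ref{thm:random}, restated]
In random order, there is an algorithm that knows only $K$ and $n$ and is $\frac1{14(k+1)}$-competitive from the centroid.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:random} and Observation~\ref{obs:half}, the expected profit of Algorithm~\ref{alg:random} is at least
\[\frac{L}{1+L}\cdot\frac{\eps\theta}{2}\,W_n\ \ge\ \frac{\log2}{2e(1+\log2)}\cdot\frac{W_n}{k+1}\ \ge\ \frac{\OPT}{14(k+1)}.\]
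Its initial portfolio has mean $0$, so Lemma~\ref{lem:avg} applies.
\end{proof}

\paragraph{Implementation.}
In Theorems~\ref{thm:dim} and~\ref{thm:random}, the exact average of Lemma~\ref{lem:avg} can be replaced by $M=O(k^3)$ independent copies of the relaxed algorithm, at the cost of a constant factor. Let $\bar y_t$ be the average of their portfolios. If $-\bar y_0\in K$, hold $(\bar y_t-\bar y_0)/2\in K$ at time $t$. Otherwise never trade.

To analyze this rule, normalize $\nu$ to have identity covariance. Then $B\subseteq K$~\citep{KLS95}, so the second case has probability at most $\E|\bar y_0|^2\le k/M$. That case is independent of the markets, and no copy earns more than the best free path. If one copy earns $\alpha\cdot\OPT$, the rule therefore earns at least $(\alpha\cdot\OPT-kW_n/M)/2$. Finally, $W_n\le(k+1)\OPT$, because the classical inclusion $-K\subseteq kK$ makes $(h_t-h_0)/(k+1)$ a path from $0$ for every free path $h$. Each copy needs one uniform sample from $K$, and one membership query and one offline concave maximization per step.

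\section{Concluding Remarks}

We have shown that a prophet inequality for multiple stocks needs neither frictionless trade nor identical distributions. Convexity and a centrally placed initial portfolio suffice, and the optimal ratio of each constraint is governed by its vector balancing constant.

Several questions remain. Theorems~\ref{thm:char} and~\ref{thm:down} leave polylogarithmic gaps, and we do not know whether their factor $\sqrt{\log n}$ is necessary. Theorem~\ref{thm:ball} shows that it is not for ellipsoids. Our hard instances for general bodies use non-identical distributions, so a given body may admit a better ratio for i.i.d.\ markets. Finally, the best constant in Theorem~\ref{thm:dim} lies between $1$ and $e+1$, and we have not determined it.

\end{document}
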